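\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hr}{\widehat\rho}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The $W^{1,\infty}$ distance on the disc, Lipschitz Flows and their Characterisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work we study the $r\to\infty$ limit of the $r$-Hunter-Saxton action in two space dimensions. We prove that a homeomorphism of the disc fixing the boundary is the flow of a Lipschitz velocity field if and only if it is bi-Lipschitz and turns chords through bounded angles. These two bounds alone control its $W^{1,\infty}$ distance from the identity. Every such map is reached by a minimising geodesic, obtained as a limit of $W^{1,r}$ geodesics of finitely many points. We also show that the distance can be superlinear in the logarithmic stretching and the turning.
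\end{abstract}
\maketitle

\section{Introduction}

The $r$-Hunter-Saxton equation was introduced by Cotter, Deasy and Pryer \cite{CDP} as the Euler-Poincar\'e equation of the Lagrangian
\[
l[u]=\int\frac1r|u_x|^r\,dx .
\]
It governs the geodesics of the right-invariant $W^{1,r}$ metric on the diffeomorphisms of an interval, and for $r=2$ it is the equation of Hunter and Saxton \cite{HS}. The interest in large $r$ comes from computational anatomy, where a deformation is generated by solving
\begin{equation}\label{eq:flow}
\partial_tg(x,t)=u(g(x,t),t),\qquad g(x,0)=x .
\end{equation}
The standard condition that keeps $g$ invertible is $u\in L^1(0,1;W^{1,\infty})$ \cite{DGM}, and no finite $r$ supplies it. It was therefore asked in \cite{CDP} whether the limit $r\to\infty$ produces geodesics for the $W^{1,\infty}$ metric, and whether this limit can be taken in the optimal control problem for finitely many points. On the real line the limiting solutions were found explicitly by Bauer, Lu and Maor \cite{BLM}.

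For images, a more basic question comes first: which maps can \eqref{eq:flow} reach when $u$ is Lipschitz? On an interval they are the increasing bi-Lipschitz maps, because the straight segment from the identity to such a map has Lipschitz velocity. In the plane that segment need not consist of homeomorphisms. For velocities in $H^s(\mathbb R^n)$ with $s>n/2+1$ the reachable maps were identified by Bruveris and Vialard \cite{BV}, and smooth maps were written as compositions of maps near the identity in \cite{BEL}. In both cases the derivative is continuous, so nothing happens below some length scale. A bi-Lipschitz map can deform the plane by a definite amount at every scale.

The closest earlier work concerns the problem of factoring a bi-Lipschitz map into maps that are nearly isometries. Freedman and He \cite{FH} treated the logarithmic spiral, see also \cite{AIPS}. Fletcher and Markovic \cite{FM} treated $C^1$ diffeomorphisms, with no bound on the number of factors in terms of the bi-Lipschitz constant. Fletcher and Vellis \cite{FV} treated twists about Cantor sets of small dimension, and David, Romney and Schul \cite{DRS} factored general maps outside a set of small measure. Being a Lipschitz flow is a more restrictive property, since it asks for factors whose derivatives are close to the identity matrix.

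In this paper we determine the Lipschitz flows of the disc. To a homeomorphism $f$ fixing the boundary we attach
\[
\ell_f(x,y)=\log\frac{f(x)-f(y)}{x-y},
\]
whose real part measures the stretching of a chord and whose imaginary part measures its total turning. Writing $d_\infty(f)$ for the $W^{1,\infty}$ distance from the identity to $f$, we prove that
\begin{equation}\label{eq:intro}
\sup|\ell_f|\le d_\infty(f)\le \mathcal C\big(\sup|\ell_f|\big)
\end{equation}
for a universal increasing function $\mathcal C:[0,\infty)\to[0,\infty)$. To our knowledge the upper bound is new even for smooth $f$. It identifies exactly when the control problem of \cite{CDP}, posed in the disc, has a finite limit as $r$ and the number of points tend to infinity. We also show that $\mathcal C$ cannot be linear.

Resolving $f$ one scale after another gives a path of infinite length, so all scales must be moved at the same time without their velocity gradients adding up. Two observations make this possible. Firstly, if $f$ is nearly affine along a single line through a point, then no chord from that point is reversed. This lets us pass through arbitrarily many scales at bounded cost, and after boundedly many such steps the unresolved set meets every bi-Lipschitz curve in a set of small length. Secondly, on such a set the derivative of a path of maps can be reset before the next scales are inserted.

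We borrow several tools. The smoothing uses the finiteness method of Sullivan and of Tukia and V\"ais\"al\"a \cite{TV}, and the isotopy of Earle and McMullen \cite{EM}. The resetting uses the width functions of Alberti, Cs\"ornyei and Preiss \cite{ACP}. Stopping times are used for factorisation in \cite{DRS}, separated scales are unwound simultaneously in \cite{FV}, and repeated local corrections of distortion appear for a different purpose in \cite{CA}.

The paper is arranged in the following way. In Section \ref{sec:distance} we define the distance, take the limit $r\to\infty$ and state the characterisation. In Section \ref{sec:smooth} we smooth homeomorphisms at a variable scale. In Section \ref{sec:path} we build a path from coarse to fine scales, and in Section \ref{sec:thin} we estimate the set that it leaves unresolved. In Section \ref{sec:flow} we construct the flow. Section \ref{sec:example} contains the superlinear example, and Section \ref{sec:outlook} a summary and some open questions.

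\section{The $W^{1,\infty}$ distance}\label{sec:distance}

In this section we formulate the problem and state the main result. We identify $\mathbb R^2$ with $\C$, write $\D$ for the open unit disc and use the operator norm on matrices. Let $\mathcal G$ be the group of homeomorphisms of $\C$ that are the identity outside $\D$. Velocity fields on $\D$ are extended by zero, and $W^{1,\infty}_0(\D)$ denotes the Lipschitz fields vanishing on $\partial\D$.

\begin{definition}[Optimal control problem]
Let $f\in\mathcal G$, $X\subset\D$ and $2<r\le\infty$. Then $d_r(f;X)$ is the infimum of $\|Du\|_{L^r(\D\times(0,1))}$, taken with normalised measure, over those $u\in L^r(0,1;W^{1,r}_0(\D))$ for which
\[
\dot q(t)=u(q(t),t),\qquad q(0)=x,\qquad q(1)=f(x)
\]
has a solution for every $x\in X$. We write $d_\infty(f)=d_\infty(f;\D)$, and call $f$ a Lipschitz flow if this is finite.
\end{definition}

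For finite $X$ this is the planar form of the problem in \cite{CDP}. A minimiser for $d_\infty(f)$ generates a minimising $W^{1,\infty}$ geodesic.

\begin{proposition}[The limit $r\to\infty$]\label{pro:limit}
The infimum is attained when it is finite. If $r_n\to\infty$ and the sets $X_n$ increase to a dense subset of $\D$, then $d_{r_n}(f;X_n)\to d_\infty(f)$. When the limit is finite, a subsequence of the minimisers converges weakly to a minimiser for $d_\infty(f)$.
\end{proposition}
\begin{proof}
Suppose $u_n\rightharpoonup u$ in $L^r(0,1;W_0^{1,r})$ with $2<r<\infty$. Integral curves $q_n$ of $u_n$ are equicontinuous, so a subsequence converges uniformly to some $q$. Morrey's inequality gives $\int|u_n(q_n,t)-u_n(q,t)|\,dt\to0$, and $v\mapsto\int_0^tv(q(s),s)\,ds$ is a bounded linear functional. Hence $q$ is an integral curve of $u$. The constraint is thus weakly closed, which gives minimisers.

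H\"older's inequality gives $d_{r_n}(f;X_n)\le d_\infty(f)$. If the left side tends to $d<\infty$ along a subsequence, a further subsequence of minimisers converges weakly, for every finite $r$, to a field with $\|Du\|_{L^\infty}\le d$. Its time-one map agrees with $f$ on a dense set, so $d_\infty(f)\le d$.
\end{proof}

\begin{definition}[Stretching and winding]
For a compactly supported homeomorphism $f$ of $\C$, let $\ell_f$ be the continuous logarithm of $(f(x)-f(y))/(x-y)$ on $\{x\ne y\}$ that vanishes when $x$ and $y$ are both large. We set
\[
L(f)=\exp\sup|\re\ell_f|,\qquad W(f)=\sup|\im\ell_f| .
\]
\end{definition}

The logarithm exists because the fundamental group of $\{x\neq y\}$ is generated by a loop with both points far away. The number $L(f)$ is the bi-Lipschitz constant of $f$.

\begin{theorem}[Characterisation of Lipschitz flows]\label{thm:main}
Every $f\in\mathcal G$ satisfies $\sup|\ell_f|\le d_\infty(f)$. Conversely, for all finite $L$ and $W$ there is a finite constant $C(L,W)$ such that
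\[
d_\infty(f)\le C(L,W)\qquad\text{whenever }f\in\mathcal G,\ L(f)\le L,\ W(f)\le W .
\]
\end{theorem}

The first assertion follows from the identity
\begin{equation}\label{eq:chord}
\ell_f(x,y)=\int_0^1\frac{u(g(x,t),t)-u(g(y,t),t)}{g(x,t)-g(y,t)}\,dt ,
\end{equation}
valid for any Lipschitz flow $g$ ending at $f$. The second is proved in Sections \ref{sec:smooth}--\ref{sec:flow}.

\begin{corollary}[Existence of geodesics]
For $f\in\mathcal G$ the following are equivalent.
\begin{enumerate}
\item $f$ is bi-Lipschitz and $W(f)<\infty$.
\item A minimising $W^{1,\infty}$ geodesic joins the identity to $f$.
\item $d_r(f;X)$ is bounded over all $2<r<\infty$ and all finite $X$.
\item For every $\varepsilon\in(0,1)$, $f$ is a finite composition of maps $\id+v\in\mathcal G$ with $v$ $\varepsilon$-Lipschitz.
\end{enumerate}
In (4) the number of factors can be taken to be at most $1+2C(L,W)/\varepsilon$.
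\end{corollary}
\begin{proof}
Theorem \ref{thm:main} and Proposition \ref{pro:limit} give the equivalence of (1)--(3). Over a time $\tau$, the flow of a $d$-Lipschitz field is $\id+v$ with $v$ $(e^{d\tau}-1)$-Lipschitz, which gives (4). Finally (4) implies (1), because $\ell_{f\circ h}(x,y)=\ell_f(h(x),h(y))+\ell_h(x,y)$.
\end{proof}

\begin{remark}[The spiral]
The map $z\mapsto ze^{ik\log|z|}$ of $\D$ is bi-Lipschitz, with constant tending to $1$ as $k\to0$. For $k\ne0$ it has $W=\infty$, so the condition on winding cannot be dropped.
\end{remark}

\section{Smoothing at a variable scale}\label{sec:smooth}

In this section we approximate homeomorphisms by diffeomorphisms and join the approximations by paths. All homeomorphisms and immersions preserve orientation. All statements are uniform, in that the constants in a conclusion depend only on those in the hypotheses. For a disc or square $B$, we write $\kappa B$ for its concentric dilate. We use three classical facts.
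\begin{enumerate}
\item[(T1)] If $E$ is a compact subset of an open set $O\subset\C$, then an embedding of $O$ that is close enough to the inclusion agrees on $E$ with a compactly supported homeomorphism of $\C$, as close to the identity as we please \cite[Theorem 5.1]{EK}.
\item[(T2)] A homeomorphism of $\C$ is a uniform limit of diffeomorphisms. If it is already a diffeomorphism near a closed set, they can be chosen to agree with it on that set \cite{Mun}.
\item[(T3)] A diffeomorphism with compact support in an open disc is smoothly isotopic to the identity through such diffeomorphisms \cite{Sma}.
\end{enumerate}

\begin{definition}[Regular and admissible maps]
A gauge is a bounded $1$-Lipschitz function $\rho$ on $\C$ with positive infimum. A smooth embedding $h$ is $\rho$-regular if
\[
|(Dh)^{-1}|\le C_1,\qquad |D^ih|\le C_i\rho^{1-i}\quad(i\ge1).
\]
A $\rho$-regular path is a continuous, piecewise smooth path $h_t$, $0\le t\le1$, of uniformly $\rho$-regular diffeomorphisms of $\C$ with $|D^i\partial_th_t|\le C_i\rho^{1-i}$ for $i\ge1$. A homeomorphism $g$ of $\C$ is $K$-admissible if it is $K$-quasiconformal and
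\[
\rho(x)/K\le|g(x+\rho(x))-g(x)|\le K\rho(x)\quad\text{for all }x .
\]
\end{definition}

Regularity passes to smaller gauges. For $K$-admissible $g$, the maps $y\mapsto(g(x+\rho(x)y)-g(x))/\rho(x)$ lie in a compact family of homeomorphisms that depends only on $K$.

\begin{lemma}[Extension]\label{lem:ext}
Let $E$ be a compact subset of an open set $O$, and let $\varepsilon>0$. There is $\delta>0$ such that each smooth immersion $\phi:O\to\C$ with $|\phi-\id|\le\delta$ agrees near $E$ with a diffeomorphism $k$ of $\C$ with $|k-\id|\le\varepsilon$. Bounds on $(D\phi)^{-1}$ and on all derivatives of $\phi$ give bounds of the same kind for $k$.
\end{lemma}
\begin{proof}
By a degree argument, $\phi$ is injective on a fixed neighbourhood of $E$ when $\delta$ is small. Then (T1) and (T2) give a compactly supported $k$ with $|k-\id|\le\varepsilon/2$, equal to $\phi$ on a smaller fixed neighbourhood. The immersions with given bounds form a compact subset of $C^\infty(O)$. If $k$ serves for $\phi$, then $k+\chi(\phi'-\phi)$ serves for all $\phi'$ near $\phi$, where $\chi$ is a fixed cutoff in that smaller neighbourhood. A finite cover gives the bounds.
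\end{proof}

The Whitney squares of $\rho$ are the maximal dyadic squares $Q$ with side at most $c_*\min_Q\rho$, where $c_*$ is a small absolute constant.

\begin{lemma}[Gluing]\label{lem:glue}
Given $K$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Let $g$ be $K$-admissible. For each Whitney square $Q$ let a model be given, that is, a uniformly $\rho$-regular embedding $g_Q$ of $9Q$ with $|g_Q-g|\le\delta\rho$. Then the models determine a $\rho$-regular diffeomorphism $h$ with $|h-g|\le\varepsilon\rho$. Near $x$, the map $h$ depends only on the squares contained in $B(x,\rho(x)/1000)$ and their models. If these models are restrictions of one map, then $h$ equals that map near $x$.
\end{lemma}
\begin{proof}
Colour each dyadic square by its generation modulo $3$ and its integer coordinates modulo $100$, and number the colours $1,\dots,n$. For small $c_*$, Whitney squares of one colour have disjoint ninefold dilates. Let $Q^c$ be the interior of $(2-\frac{c}{n+1})Q$, and let $V_c$ be the union of the sets $Q^c$ over squares of colour at most $c$. We construct regular immersions $h_c$ of $V_c$ with $|h_c-g|\le\delta_c\rho$, starting from $V_0=\emptyset$.

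Let $Q$ have colour $c+1$. Apply Lemma \ref{lem:ext} to $\phi=g_Q^{-1}\circ h_c$ on $O=V_c\cap\operatorname{int}4Q$. For $E$ take the part of $3Q$ covered by the closures of the sets $(Q')^{c+1}$ with $Q'$ of colour at most $c$. Up to similarity only finitely many pairs $(E,O)$ occur. We fix the choice $\phi\mapsto k$ once and for all, with $k=\id$ if $\phi=\id$. Put $h_{c+1}=g_Q\circ k$ on $Q^{c+1}$, and $h_{c+1}=h_c$ on the sets $(Q')^{c+1}$. These definitions agree on overlaps.

By compactness of the rescalings of $g$, we achieve any prescribed $\delta_{c+1}$ if $\delta_c$ and $\delta$ are small enough. We therefore choose the tolerances backwards from $\delta_n=\varepsilon$. The map $h=h_n$ is a proper immersion of $\C$, hence a diffeomorphism. Dependence spreads only along chains of at most $n$ nearby squares, which gives the locality when $c_*$ is small.
\end{proof}

\begin{corollary}[Smoothing]\label{cor:smooth}
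For $K$-admissible $g$ and $\varepsilon>0$ there is a $\rho$-regular diffeomorphism $g_\rho$ with $|g_\rho-g|\le\varepsilon\rho$. Given a regular diffeomorphism $h$, we can arrange that $g_\rho=h$ near every $x$ such that $g=h$ on $B(x,\rho(x)/100)$. For a fixed bi-Lipschitz $g$ and $h=\id$, we can also arrange that $g_\rho=g_{\rho'}$ near $x$ whenever $\rho=\rho'$ on that disc.
\end{corollary}
\begin{proof}
Take a finite net in the compact family of rescalings of $g$, and approximate its elements by (T2). This gives uniformly regular models that depend only on $g$ and $Q$. Use $h$ as the model whenever $g=h$ on $9Q$, and apply Lemma \ref{lem:glue}.
\end{proof}

\begin{proposition}[Regular isotopies]\label{pro:iso}
For each $K$ there is $\delta_K>0$ with the following property. Let $g_t$, $0\le t\le1$, be $K$-admissible maps with $|g_t-g_{t'}|\le\omega(|t-t'|)\rho$ for a modulus of continuity $\omega$. Let $h_0,h_1$ be $\rho$-regular diffeomorphisms with $|h_i-g_i|\le\delta_K\rho$. Then a $\rho$-regular path joins $h_0$ to $h_1$. It is stationary near $x$ if $h_0$, $h_1$ and all the $g_t$ coincide on $B(x,\rho(x)/4)$.

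If $g_t=g$ is constant in $t$, the path is stationary near $x$ as soon as $h_0=h_1$ on $B(x,\rho(x)/10)$, and it satisfies $|g^{-1}\circ h_t-\id|\le\rho/50$ and $|\partial_th_t|\le C\rho$.
\end{proposition}
\begin{proof}
First let $g_t=g$. Apply Lemma \ref{lem:glue} with $\varepsilon$ so small that its output satisfies $|g^{-1}\circ h-\id|\le\rho/200$, taking each model to be a restriction of $h_0$ or of $h_1$. Changing the model on $Q$ changes the output only in a disc $B_Q$ about $Q$ of radius $\rho/900$. Divide the squares into boundedly many classes, with the discs $2B_Q$ disjoint in each class, and switch the models from $h_0$ to $h_1$ one class at a time. For consecutive outputs $h,h'$, the map $h^{-1}\circ h'$ is supported in disjoint discs $B_Q$, and after rescaling it lies in a compact set of diffeomorphisms.

By (T3) each piece is isotopic to the identity in $2B_Q$. The isotopies can be chosen with uniform bounds, by taking a finite net and joining $C^1$-close maps by straight segments. We use the constant isotopy for a piece that is the identity. Composing with $h$ and concatenating gives a path with all the stated properties.

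In general, subdivide $[0,1]$ according to $\omega$, smooth $g_t$ at the interior division points by Corollary \ref{cor:smooth} with $h=h_0$, and apply the first case to consecutive maps.
\end{proof}

The families $g_t$ will be supplied by the construction of \cite{EM}.

\begin{lemma}[Quasiconformal isotopies]\label{lem:EM}
Let $\Delta$ be an open disc, $P\subset\Delta$ a finite set and $Z=P\cup(\C\setminus\Delta)$. Suppose that, for every $x$,
\begin{equation}\label{eq:anchor}
B(x,K\rho(x))\text{ contains two points of $Z$ at distance at least }\rho(x)/K .
\end{equation}
Let $g$ be $K$-quasiconformal and isotopic to the identity relative to $Z$. Then there are $K'$-admissible maps $g_t$ fixing $Z$, with $g_0=\id$, $g_1=g$ and $|g_t-g_{t'}|\le\omega(|t-t'|)\rho$. Here $K'$ and $\omega$ depend only on $K$.
\end{lemma}
\begin{proof}
The map $g$ has a lift to the universal cover $\D$ of $\Delta\setminus P$ that commutes with the deck group and is the identity on $\partial\D$. Let $\mu$ be its Beltrami coefficient, and let $w_t$ be the quasiconformal self-map of $\D$ with coefficient $t\mu$ that fixes $1,i,-1$. Let $\operatorname{ex}(w)$ be the Douady-Earle extension of $w|_{\partial\D}$. By \cite{DE}, this extension commutes with M\"obius maps of $\D$ on both sides, depends continuously on the boundary values, and has dilatation bounded in terms of that of $w$.

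Thus $\widetilde g_t=\operatorname{ex}(w_t)^{-1}\circ w_t$ is uniformly quasiconformal, commutes with the deck group and is the identity on $\partial\D$. In particular it moves points a bounded hyperbolic distance. It descends to a map $g_t$ that extends quasiconformally by the identity on $Z$.

The maps $w_t$ lie in a compact family, and the dilatation of $w_t\circ w_{t'}^{-1}$ tends to $1$ uniformly as $|t-t'|\to0$. Hence $\widetilde g_t(0)$ is equicontinuous in $t$. Conjugating by M\"obius maps gives the same modulus at every point, in the hyperbolic metric.

Finally, fix $x$ and rescale by $\rho(x)$. Uniformly quasiconformal maps fixing the two points in \eqref{eq:anchor} form a compact family, which gives admissibility. The hyperbolic metric of $\Delta\setminus P$ dominates that of the plane punctured at these two points, and the latter dominates a multiple of the Euclidean metric on bounded sets. This gives $\omega$.
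\end{proof}

\section{A path from coarse to fine scales}\label{sec:path}

In this section we join the identity to ever finer approximations of $f$. Until the end of Section \ref{sec:flow} we fix an $L$-bi-Lipschitz $f\in\mathcal G$ and a smallest scale $\sigma\in(0,1)$, and we write $\hr=\max(\rho,\sigma)$. No constant depends on $\sigma$. In this section the constants depend only on $L$.

A \emph{type} is a pair of complex numbers $(e,a)$ with $|e|=1$ and $1/L\le|a|\le L$.

\begin{lemma}[Chords are not reversed]\label{lem:chord}
There is $c_0\in(0,1)$ such that the following holds for every type. If
\[
|f(p+ue)-f(p)-aue|\le c_0\max(|u|,s)\qquad\text{for }-R\le u\le R,
\]
then, for $0\le t\le1$ and $s\le|y-p|\le c_0R$,
\[
|(1-t)a(y-p)+t(f(y)-f(p))|\ge c_0|y-p| .
\]
\end{lemma}
\begin{proof}
Otherwise take counterexamples with $c_0\to0$, normalised by $p=f(p)=0$ and $|y|=1$. In the limit we obtain an orientation preserving bi-Lipschitz map $g$ with $g(ue)=aue$ for all real $u$, and a relation $(1-t)y+tg(y)/a=0$. But $g/a$ fixes the line $\mathbb Re$ pointwise and preserves each of its sides, so this is impossible.
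\end{proof}

We now fix the smoothings $f_\rho$ of Corollary \ref{cor:smooth}, with $h=\id$ and an accuracy $\varepsilon_1\le c_0/(200L)$. We also take $\varepsilon_1$ below the thresholds $\delta_K$ of Proposition \ref{pro:iso} for two families. These are the constant family $f$, and the family from $\id$ to $f$ given by Lemma \ref{lem:EM} with $\Delta=\D$, $P=\emptyset$ and gauge $\hr_0$, where
\[
\rho_0(x)=\operatorname{dist}(x,\C\setminus\D).
\]
Next we fix a large $\Lambda\ge20/c_0$, specified in the proof of Proposition \ref{pro:round}. We let $\Lambda'$ be a large absolute multiple of $\Lambda^2$ and put $\theta=1/(100\Lambda')$.

\begin{lemma}[Separated discs meeting every segment]\label{lem:discs}
Let $\rho\ge0$ be $1$-Lipschitz with compact support, let $\lambda=\theta\rho$ and let $|e|=1$. There are finitely many discs $B_i=B(x_i,\lambda_i)$, with $\lambda_i=\lambda(x_i)\ge10\sigma$ and the $\Lambda B_i$ disjoint, with the following property. Whenever $\lambda(x)\ge20\sigma$, the segment $\{x+ue:|u|\le\Lambda'\lambda(x)\}$ passes within $\lambda(x)/2$ of some $x_i$.
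\end{lemma}
\begin{proof}
Let $S_x(\alpha,\beta)$ be the rectangle centred at $x$ with half-sides $\alpha\lambda(x)$ along $e$ and $\beta\lambda(x)$ along $ie$. Take a maximal family with $\lambda_i\ge10\sigma$, with the $\Lambda B_i$ disjoint, and with $x_j\notin S_{x_i}(\Lambda'/4,1/4)$ for $j\ne i$. Note that $\lambda$ varies by at most three per cent within distance $3\Lambda'\lambda(x)$ of $x$.

Suppose $S_x(\Lambda',1/2)$ contains no centre. By the separation, $S_x(\Lambda',4\Lambda)$ contains $O(\Lambda)$ centres. Through the disjointness condition, each of them excludes a length at most $5\Lambda\lambda(x)$ of the segment. By the choice of $\Lambda'$, some point of the middle half of the segment is not excluded. It can be added to the family, a contradiction.
\end{proof}

\begin{definition}[Refinement of type $(e,a)$]
Take $\rho$ and the discs $B_i$ as in Lemma \ref{lem:discs}. A point $x\in B_i$ is flat down to $b$ if
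\begin{equation}\label{eq:flat}
|f(x+ue)-f(x)-aue|\le\frac{c_0}{21}\max(|u|,b)\qquad\text{for }|u|\le\Lambda\lambda_i .
\end{equation}
If this holds with $b\in\{\lambda_i,\lambda_i/2,\lambda_i/4,\dots\}$ and $b\ge10\sigma$, the two closed discs with centres $x\pm be$ and radius $b/10$ are called candidates. Going through the radii in increasing order, select a maximal disjoint family of candidates, and denote them by $\overline B(p,s_p)$. The refinement of $\rho$ is
\[
\rho^+(x)=\min\Big(\theta\rho(x),\ \min_p\big(|x-p|+s_p\big)\Big).
\]
\end{definition}

The function $\rho^+$ is $1$-Lipschitz and equals $\theta\rho$ outside the discs $4B_i$. Every candidate meets a selected disc of no larger radius. Rounding $b$ up to a permitted value therefore gives, for any $b>0$,
\begin{equation}\label{eq:capture}
\rho^+(x)\le40\max(b,\sigma)\qquad\text{if }x\in B_i\text{ is flat down to }b .
\end{equation}
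For $b>\lambda_i$ this follows from $\rho^+\le\theta\rho$. Although $\rho^+/\rho$ can be arbitrarily small, a refinement has bounded cost.

\begin{proposition}[Cost of a refinement]\label{pro:round}
There is a $\hr^{\,+}$-regular path $h_t$ from $f_{\hr}$ to $f_{\hr^{\,+}}$, where $\hr^{\,+}=\max(\rho^+,\sigma)$. It is stationary on $\{\rho<\sigma/2\}$ and satisfies
\begin{equation}\label{eq:disp}
|f^{-1}\circ h_t-\id|\le\hr/50,\qquad|\partial_th_t|\le C\hr .
\end{equation}
\end{proposition}
\begin{proof}
Write $f_*=f_{\max(\theta\rho,\sigma)}$ and $f_+=f_{\hr^{\,+}}$. The gauges of $f_{\hr}$ and $f_*$ are comparable, and both equal $\sigma$ where $\rho\le\sigma$. The constant case of Proposition \ref{pro:iso} joins these two maps as required.

The maps $f_*$ and $f_+$ agree outside the discs $5B_i$. We will join them by a regular path that is stationary outside the discs $\Lambda B_i$. Such a path satisfies \eqref{eq:disp}, since $\Lambda B_i$ has diameter less than $\rho/200$ and the velocity is Lipschitz. We may treat each disc separately, so we fix $B=B(x_0,\lambda)$ from the family and replace $f_+$ by $f_*$ outside $\Lambda B$. Let $P\subset2B$ be the set of selected centres belonging to $B$, which we may assume to be non-empty. Put
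\[
A(y)=f_*(x_0)+a(y-x_0).
\]
The first two steps take place in a disc $Y=B(f_*(x_0),C\lambda)$ of the target, with $C$ independent of $\Lambda$. We choose $\Lambda$ so that $f_*^{-1}(\overline Y)\subset\frac14\Lambda B$, and we set $\Delta=\frac12\Lambda B$.

\emph{Step 1: the scale of $B$.} Consider the maps
\[
y\mapsto f_*(x_0)+t^{-1}\big(f_*(x_0+t(y-x_0))-f_*(x_0)\big)
\]
as $t$ decreases from $1$ to $0$, followed by a bounded path of invertible affine maps ending at $A$. This is an isotopy of embeddings of $4B$, with bounded derivatives at the scale $\lambda$. Cutting off its velocity gives a regular path from $f_*$ to a map $k$, with $k=A$ on $\overline{3B}$ and $k=f_*$ outside $f_*^{-1}(Y)$.

\emph{Step 2: moving the selected points.} For $y\in\overline{3B}$ put $y_t=(1-t)A(y)+tf_+(y)$. By \eqref{eq:flat}, each $p\in P$ satisfies the hypothesis of Lemma \ref{lem:chord} with $s=s_p$ and $R=(\Lambda-1)\lambda$. If $|y-p|\ge s_p$, then $\rho^+(p)+\rho^+(y)\le3|y-p|$. Since $|f_+-f|\le\varepsilon_1\rho^+$ on $\Lambda B$, we obtain
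\begin{equation}\label{eq:apart}
|y_t-p_t|\ge\tfrac12c_0|y-p|\qquad\text{for }p\in P,\ y\in\overline{3B},\ |y-p|\ge s_p .
\end{equation}
This applies to any two points of $P$. Hence the velocities $\partial_tp_t=f_+(p)-A(p)$ are a $C$-Lipschitz function of the positions $p_t$, and they have size at most $C\lambda$.

Let $\widetilde\rho_t(z)=\min(\lambda,\min_p(|z-p_t|+s_p))$. Take a partition of unity at the scale $c_0\widetilde\rho_t/100$, give each piece the velocity of a nearest point $p_t$, and cut off inside $Y$ at the scale $\lambda$. The resulting field $v_t$ equals $\partial_tp_t$ near $p_t$, and $|D^iv_t|\le C_i\widetilde\rho_t^{\,1-i}$ for $i\ge1$. We may keep it constant on short time intervals. Its flow $\psi_t$ is uniformly bi-Lipschitz, and $\psi_t(k(p))=p_t$. Therefore $\widetilde\rho_t\circ\psi_t\circ k$ is comparable to $\rho^+$ on $\Lambda B$, and Gronwall's inequality shows that $\psi_t\circ k$ is a $\hr^{\,+}$-regular path.

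\emph{Step 3: the remaining isotopy class.} The bi-Lipschitz map $g=(\psi_1\circ k)^{-1}\circ f_+$ fixes $Z=P\cup(\C\setminus\Delta)$. The set $\overline{3B}\setminus\bigcup_pB(p,s_p)$ is a deformation retract of $\overline\Delta\setminus P$. On it, by \eqref{eq:apart}, the maps $y\mapsto(\psi_t\circ k)^{-1}(y_t)$ form a homotopy in $\Delta\setminus P$ from the inclusion to $g$.

So $g$ acts on the free group $\pi_1(\overline\Delta\setminus P)$, based on $\partial\Delta$, by an inner automorphism. It fixes the boundary loop, and hence is conjugation by a power of that loop. By Artin's theorem \cite{Bir}, this action determines the isotopy class relative to $Z$. Thus $g$ is isotopic relative to $Z$ to $T^n$, where $T$ is a standard smooth Dehn twist in $\Delta\setminus3B$.

For $p\in P$ and $y\in\partial\Delta$ we have $|\ell_g(p,y)|=2\pi|n|$. Move $x$ from $p$ directly away from $y$ until it leaves $\Delta$. Since $|D_x\ell_g(x,y)|\le C/|x-y|$, we find $|n|\le C$.

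\emph{Step 4: condition \eqref{eq:anchor} for $Z$ and $\hr^{\,+}$.} If $x\notin\Delta$ or $\rho^+(x)=\theta\rho(x)$, we use two points outside $\Delta$. Otherwise $d:=\rho^+(x)=|x-p|+s_p\le2\lambda$ for some $p=x'\pm10s_pe$, where $x'$ is flat down to $10s_p$. Choose a permitted $b\ge10s_p$ with $d/2\le b\le10d$. The discs of radius $b/10$ about $x'\pm be$ are candidates, so there is a point of $P$ within $b/5$ of each centre. These two points are at least $b$ apart and lie within $23d$ of $x$.

To conclude, we join $f_*$ to $k$ by Step 1, then $k$ to $k\circ T^n$ by rotating $3B$, and then $k\circ T^n$ to $\psi_1\circ k\circ T^n$ by Step 2. These paths are regular, because $T^n$ is smooth at the scale $\lambda$ and is the identity on $3B$. Lemma \ref{lem:EM} gives a family $g_t$ from $\id$ to $T^{-n}\circ g$. Proposition \ref{pro:iso}, applied to $\psi_1\circ k\circ T^n\circ g_t$, completes the path to $f_+$ and keeps it stationary outside $\Lambda B$.
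\end{proof}

Fix a finite $\varepsilon_2$-dense set of types, where $\varepsilon_2=\min(1/(20\Lambda'),c_0/(200L))$. Starting from $\rho_0$, define $\rho_{j+1}=\rho_j^+$, running through these types cyclically. Concatenating the paths of Proposition \ref{pro:round} gives a path $h_\tau$, $\tau\ge0$, with
\[
h_j=f_{\hr_j},\qquad\rho_{j+1}\le\theta\rho_j .
\]
Lemma \ref{lem:EM} and Proposition \ref{pro:iso} extend it to $-1\le\tau\le0$ by a $\hr_0$-regular path with $h_{-1}=\id$. All these maps are the identity outside $(1+\sigma)\D$.

\section{The unresolved set}\label{sec:thin}

In this section we show that boundedly many refinements reach the smallest scale along most of every curve. The reason is that the derivative of $f$ along a curve has only a bounded amount of oscillation in $L^2$.

\begin{proposition}[Length of the unresolved set]\label{pro:thin}
For $M\ge1$ and $\eta>0$ there is $m=m(L,M,\eta)$ with the following property. Let $j\ge0$, and let $\gamma:I\to\C$ be an $M$-bi-Lipschitz curve through $x_0$ with $|I|=\hr_j(x_0)/(10M)$. Then
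\[
|\{z\in I:\rho_{j+m}(\gamma(z))>\sigma/4\}|\le\eta|I| .
\]
\end{proposition}
\begin{proof}
Here $C$ depends on $L$ and $M$. We choose $\nu\le1/(100M)$ small, then $\beta$ small, then $N$ large. For $i\ge j$ put $A_i=\{\rho_i\circ\gamma>\sigma/4\}$; these sets decrease. Partition $I$ into the maximal dyadic subintervals $J$ with $|J|\le\nu\min_J\hr_i\circ\gamma$. Maximality gives
\begin{equation}\label{eq:J}
\tfrac13\nu\,\hr_i\circ\gamma\le|J|\le\nu\,\hr_i\circ\gamma\qquad\text{on }J .
\end{equation}
Let $\Gamma=(\gamma,f\circ\gamma)$, and let $G_i$ be the conditional expectation of $\Gamma'$ on this partition. The partitions are nested, so
\[
\sum_{n\ge0}\|G_{j+(n+1)N}-G_{j+nN}\|_2^2\le C|I| .
\]
It therefore suffices to find $\kappa>0$ such that
\begin{equation}\label{eq:block}
\|G_{i+N}-G_i\|_2^2\le\beta|I|\ \text{ and }\ |A_{i+N}|\ge\eta|I|\quad\text{imply}\quad|A_i\setminus A_{i+N}|\ge\kappa|I| .
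\end{equation}
Indeed, the measure of $A_i$ then falls below $\eta|I|$ within $C/\beta+1/\kappa+1$ blocks of $N$ steps.

Assume the hypotheses of \eqref{eq:block}. On an interval $J$ of the $i$th partition write $G_i=(v,v')$. Then $1/M\le|v|\le M$, and $(v/|v|,v'/v)$ is a type. Choose $i'=i'(J)$ between $i+N/3$ and $i+2N/3$ such that $\rho_{i'}$ is refined with a type $(e,a)$ within $\varepsilon_2$ of this one. Let $Y\subset I$ consist of those $z$, in any $J$, for which $\gamma(z)$ lies in one of the discs of Lemma \ref{lem:discs} used to refine $\rho_{i'(J)}$. Then $Y\subset A_i$.

Call $z\in J$ typical if it is at least $\beta|J|$ from the ends of $J$, and the Hardy-Littlewood maximal function of $G_{i+N}-G_i$ at $z$ is at most $\nu$. The other points have measure at most $C\nu^{-2}\beta|I|$. Let $z\in A_{i+N}$ be typical, and put $x=\gamma(z)$, $b=\hr_{i+N}(x)$ and $\lambda=\theta\rho_{i'}(x)$. We compare $\Gamma$ with its piecewise linear interpolant on the $(i+N)$th partition, whose derivative is $G_{i+N}$. Using \eqref{eq:J} we get
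\begin{equation}\label{eq:taylor}
|\Gamma(z+u)-\Gamma(z)-u(v,v')|\le C\nu(|u|+b)\qquad\text{for }|u|\le\beta|J| .
\end{equation}
Moreover,
\begin{equation}\label{eq:scales}
b\le4\rho_{i+N}(x)\le4\theta^{N/3-1}\rho_{i'+1}(x),\qquad\rho_{i'+1}(x)\le\lambda\le3\theta^{N/3}|J|/\nu .
\end{equation}
For large $N$ this gives $\lambda\ge20b\ge20\sigma$ and $2M\Lambda'\lambda\le\beta|J|$. Hence, for $|u|\le2\Lambda'\lambda$, \eqref{eq:taylor} yields
\begin{align}
|\gamma(z+u/|v|)-x-ue|&\le\varepsilon_2|u|+C\nu(|u|+b),\label{eq:straight}\\
|f(x+ue)-f(x)-aue|&\le3L\varepsilon_2|u|+C\nu(|u|+b).\label{eq:affine}
\end{align}

For small $\nu$ we draw two conclusions. Firstly, $z\notin Y$. Otherwise $x$ would be flat down to $b$ by \eqref{eq:affine}, and \eqref{eq:capture} would give $\rho_{i'+1}(x)\le40b$. This contradicts \eqref{eq:scales} for large $N$. Secondly, by \eqref{eq:straight} and Lemma \ref{lem:discs}, the curve passes within $3\lambda/5$ of the centre of one of the discs. So the interval of radius $2M\Lambda'\lambda$ about $z$ contains a subinterval of $Y$ of length $\lambda/(4M)$.

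By the Vitali covering lemma, the typical points of $A_{i+N}$ have measure at most $C|Y|$. Also $Y\cap A_{i+N}$ contains no typical point. Therefore
\[
|A_i\setminus A_{i+N}|\ge|Y|-C\nu^{-2}\beta|I|\ge\big(\eta/C-C\nu^{-2}\beta\big)|I| ,
\]
which gives \eqref{eq:block} for small $\beta$.
\end{proof}

A set that is short along all curves can be almost collapsed by a small perturbation of the identity. We need this in an arbitrary bi-Lipschitz chart, with a Lipschitz bound that does not depend on the chart.

\begin{corollary}[Collapsing maps]\label{cor:collapse}
Let $M\ge1$ and $0<\nu<1/10$. If $m$ is large in terms of $L$, $M$ and $\nu$, then for every $j\ge0$ and every $M$-bi-Lipschitz diffeomorphism $H$ there is a smooth map $\pi:\C\to\C$ such that
\begin{enumerate}
\item $|\pi-\id|\le\nu\hr_j$, and $\pi=\id$ outside $\{\rho_j>\sigma\}$;
\item $|D(H\circ\pi\circ H^{-1})|\le2$ everywhere;
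\item $|D(H\circ\pi\circ H^{-1})|\le\nu$ on $E=H(\{\rho_{j+m}\ge\sigma/2\})$.
\end{enumerate}
\end{corollary}
\begin{proof}
Put $S=16/\nu$ and $c=1/(40M(1+S))$. Cover the compact set $E$, with bounded overlap, by discs $B=B(H(x),c\hr_j(x))$ centred in $E$. Take subordinate smooth functions $\chi_B\ge0$, with gradients $O(1/(c\hr_j))$, whose sum is at most $1$ and equals $1$ near $E$. Let $O=B\cap H(\{\rho_{j+m}>\sigma/4\})$. The preimage under $H$ of the graph of an $S$-Lipschitz function $\phi$ is an $M(1+S)$-bi-Lipschitz curve. By Proposition \ref{pro:thin}, the set $\{t:(t,\phi(t))\in O\}$ has measure at most $\eta\hr_j(x)$, where $\eta$ is as small as we please.

Following \cite{ACP}, define
\[
w(y_1,y_2)=\sup\Big(|\{t\le b:(t,\phi(t))\in O\}|-(b-y_1)\Big),
\]
the supremum being over $b\ge y_1$ and $S$-Lipschitz $\phi$ with $\phi(b)=y_2$. Then $0\le w\le\eta\hr_j(x)$. Continuing a graph horizontally beyond $b$ shows that $0\le\partial_1w\le1$, with $\partial_1w=1$ on the open set $O$. Continuing it with slope $\pm S$ shows that $|\partial_2w|\le1/S$. We mollify $w$, keeping $\partial_1w=1$ on $E\cap\operatorname{supp}\chi_B$. Exchanging the coordinates gives a second function $w'$.

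Let $V=\sum_B\chi_B\,(w_B,w_B')$. Up to an error $O(\eta/c)$, the matrix $DV$ has off-diagonal entries of size at most $1/S$, and diagonal entries in $[0,1]$ that equal $1$ on $E$. For small $\eta$, the map $\pi=H^{-1}\circ(\id-V)\circ H$ has the required properties. For the support, note that $\rho_j\ge\sigma/(2\theta)$ on $H^{-1}(E)$.
\end{proof}

\section{Construction of the flow}\label{sec:flow}

In this section we prove the upper bound in Theorem \ref{thm:main}. We cut the path $h_\tau$ into pieces of $m$ refinements and run all the pieces at once. We now assume $W(f)\le W$. The constants $C$ depend on $L$ and $W$ but not on $m$, which is chosen last.

A continuous field of matrices with positive determinant, equal to $I$ for large $|x|$, has a unique polar form $e^{i\alpha}S$ with $S$ symmetric positive definite, and with $\alpha$ continuous and zero for large $|x|$. We call $\alpha$ its angle. The angle of a product of two fields differs from the sum of their angles by less than $\pi/2$, since a product of two positive definite matrices has positive trace.

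\begin{lemma}[Bounded angles]\label{lem:angle}
The angle of $Dh_\tau$ is bounded by $C$ for all $\tau\ge-1$.
\end{lemma}
\begin{proof}
Since $D\partial_\tau h_\tau$ is bounded, it suffices to consider $h=f_\rho$. On the connected set $\{|x-y|\ge\rho(x)\}$, the ratio $(h(x)-h(y))/(f(x)-f(y))$ is within $3L\varepsilon_1<1/2$ of $1$. So $|\im\ell_h|\le W+1$ there. As $y$ moves radially to $x$ from the distance $\rho(x)$, regularity shows that $\ell_h(x,y)$ changes by at most $C$. The limit of its imaginary part is within $\pi/2$ of the angle of $Dh(x)$.
\end{proof}

From now on the time $t\in[0,1]$ is written as a superscript, and is often omitted. For a quantity $Y$ depending on $(x,t)$ put
\[
[Y](x)=\sup_t|Y|+m^{-1}\sup_t|\partial_tY| ,
\]
so that $[YY']\le[Y][Y']$. For $k\ge0$ define
\[
R_k=\hr_{km},\qquad U_k=\{\rho_{km}\ge\sigma/2\},\qquad f_k=h_{km},\qquad\gamma_k^t=f_k^{-1}\circ h_{(k+t)m},
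\]
and let $\gamma_{-1}^t=h_{t-1}$. By Proposition \ref{pro:round}, for $k\ge0$ the map $\gamma_k$ is the identity outside $U_k$, and
\begin{equation}\label{eq:gamma}
\begin{gathered}
|\gamma_k-\id|\le R_k/20,\qquad[\gamma_k-\id]\le CR_k,\\
[(D\gamma_{k-1})^{-1}]\le C,\qquad[D^i\gamma_{k-1}]\le C_iR_k^{1-i}\quad(i\ge1).
\end{gathered}
\end{equation}
These constants do not grow with $m$, because the maps $h_\tau$ themselves are uniformly regular. For $k\geq1$ we also have
\begin{equation}\label{eq:ratio}
R_k\le2\theta^mR_{k-1}\qquad\text{on }U_k .
\end{equation}

Write $Df_k=e^{i\alpha_k}S_k$. Set $\Phi_{-1}=I$ and
\[
\Phi_k^t=e^{it\alpha_k}\big((1-t)I+tS_k\big),\qquad\Psi_k=\Phi_k\circ\gamma_k,\qquad\Xi_k=\Psi_{k-1}D\gamma_{k-1} .
\]
The field $\Xi_k$ is the derivative that we shall impose on $U_k$. It satisfies $\Xi_k^0=I$ and $\Xi_k^1=Df_k$, and it remembers only the last $m$ refinements of the path. By \eqref{eq:gamma} and Lemma \ref{lem:angle}, the fields $\Phi_k$, $\Psi_k$, $\Xi_k$ and their inverses have bounded angles and are bounded in $[\,\cdot\,]$. Moreover,
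\begin{equation}\label{eq:Xi}
[D\Psi_k]\le C/R_k,\qquad[D^i\Phi_k]+[D^i\Xi_k]\le C_iR_k^{-i}.
\end{equation}

\begin{proposition}[Simultaneous motion of all scales]\label{pro:parallel}
There are $\eta$, $M$ and $m$, depending only on $L$ and $W$, with the following property. For every $k\ge0$ there is a piecewise smooth path $F_k^t$ of diffeomorphisms, equal to the identity for $t=0$ and outside $(1+\sigma)\D$, such that
\begin{enumerate}
\item[(a)] $[DF_k]\le M$ and $|(DF_k)^{-1}|\le M$ everywhere;
\item[(b)] $|DF_k^1\,(Df_k)^{-1}-I|\le1/2$ everywhere;
\item[(c)] $[DF_k-\Xi_k]\le\eta$ on $U_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
We choose the constants in the order $\eta$, $M$, $\nu$, $m$, where $\nu$ is the parameter of Corollary \ref{cor:collapse}, which we always apply with $j=km$. For each of its maps $\pi$ and each $x\in U_k$, the segment from $x$ to $\pi(x)$ lies in $U_k$.

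Take $F_0=\gamma_{-1}$, and suppose $F=F_k$ is given. We will change it only on $U_k$. Outside $U_k$ we have $f_{k+1}=f_k$, so (a) and (b) persist there. A smooth map with positive Jacobian that is the identity far away is a diffeomorphism. It is therefore enough to estimate derivatives on $U_k$.

\emph{Step 1: inserting the next $m$ refinements.} Let $\pi$ be the collapsing map for $H=\id$. Write $\Psi=\Psi_{k-1}$ and $\gamma=\gamma_{k-1}$, and put
\[
H_0=F\circ\pi+\Psi\,(\gamma\circ\gamma_k-\gamma\circ\pi).
\]
Then $H_0^0=\id$, and $H_0=F$ outside $U_k$. With $E=DF-\Xi_k$, differentiation gives
\begin{align*}
DH_0-(\Xi_k\circ\gamma_k)D\gamma_k={}&(E\circ\pi)D\pi+(\Psi\circ\pi-\Psi)D(\gamma\circ\pi)\\
&+(\Psi-\Psi\circ\gamma_k)D(\gamma\circ\gamma_k)+(D\Psi)(\gamma\circ\gamma_k-\gamma\circ\pi).
\end{align*}
The last three terms vanish if $k=0$. Otherwise, by \eqref{eq:gamma} and \eqref{eq:Xi}, they are bounded in $[\,\cdot\,]$ by $CR_k/R_{k-1}$. Hence (c) and \eqref{eq:ratio} give
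\begin{equation}\label{eq:insert}
[DH_0-(\Xi_k\circ\gamma_k)D\gamma_k]\le\eta|D\pi|+C\theta^m\qquad\text{on }U_k .
\end{equation}
The field $(\Xi_k\circ\gamma_k)D\gamma_k$ and its inverse are bounded in $[\,\cdot\,]$ by $C$, and at $t=1$ it equals $Df_{k+1}$. We fix $\eta$ small and require $\theta^m\le\eta$. Then $H_0$ satisfies (b) for $k+1$. On $U_k$ it has positive Jacobian, and $[DH_0]$ and $|(DH_0)^{-1}|$ are at most a constant $K_0\ge1$ that depends only on $L$ and $W$.

\emph{Step 2: resetting the derivative on $U_{k+1}$.} Let $G=(\Phi_k\Xi_k^{-1})\circ\gamma_k$, so that
\begin{equation}\label{eq:target}
\Xi_{k+1}=G\,(\Xi_k\circ\gamma_k)D\gamma_k .
\end{equation}
We have $[G]+[G^{-1}]\le C$ and $[DG]\le C/R_k$. In the polar form $G=e^{i\alpha}S$ the angle is bounded by $C$, and at $t=0,1$ we have $\alpha=0$ and $S=I$. Put $G_s=e^{is\alpha}((1-s)I+sS)$. For an integer $n$ depending only on $L$ and $W$, the fields $a_i=G_{(i+1)/n}G_{i/n}^{-1}-I$, $0\le i<n$, satisfy
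\[
[a_i]\le1/28,\qquad[Da_i]\le C/R_k,\qquad a_i^0=a_i^1=0 .
\]
We multiply the derivative on $U_{k+1}$ by these factors $I+a_i$ in turn.

Suppose that $H_i$ is a path of diffeomorphisms equal to $F$ outside $U_k$, and that $[DH_i]$ and $|(DH_i)^{-1}|$ are at most $K_i\le M$ on $U_k$. Each $H_i^t$ is then $M$-bi-Lipschitz. Take a partition of unity $\chi_\beta(t)$ of bounded overlap, with $[\chi_\beta]\le CK_i^2$ and with $\chi_\beta$ supported within $1/(2mK_i^2)$ of a time $t_\beta$. On this support,
\begin{equation}\label{eq:window}
|DH_i^t\,(DH_i^{t_\beta})^{-1}-I|\le1/2\qquad\text{on }U_k .
\end{equation}
Let $\pi_\beta$ be the collapsing map for $H_i^{t_\beta}$, and define
\[
w=\sum_\beta\chi_\beta\,(H_i-H_i\circ\pi_\beta),\qquad H_{i+1}=H_i+a_iw .
\]
By \eqref{eq:window} and Corollary \ref{cor:collapse}(2), we have $|D(H_i\circ\pi_\beta)(DH_i)^{-1}|\le\frac32\cdot2\cdot2$ on the support of $\chi_\beta$. Consequently
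\[
|a_i\,Dw\,(DH_i)^{-1}|\le7/28=1/4 ,
\]
however large $K_i$ may be. Further, with $C_i'$ depending only on $K_i$,
\[
[Dw]\le C_i',\qquad[w]\le C_i'\nu R_k\quad\text{on }U_k,\qquad[Dw-DH_i]\le C_i'\nu\quad\text{on }U_{k+1}.
\]
Here we have used that $|D\pi_\beta|$ is at most $2K_i^2$ on $U_k$ and at most $\nu K_i^2$ on $U_{k+1}$.

Now $DH_{i+1}=DH_i+a_iDw+(Da_i)w$, and the last term is at most $CC_i'\nu$ in $[\,\cdot\,]$. If $\nu$ is small in terms of $K_i$, then $|DH_{i+1}(DH_i)^{-1}-I|\le1/2$. Thus $H_{i+1}$ is a path of diffeomorphisms, with a bound $K_{i+1}$ that depends only on $K_i$, $L$ and $W$. Also
\begin{equation}\label{eq:step}
[DH_{i+1}-(I+a_i)DH_i]\le CC_i'\nu\qquad\text{on }U_{k+1}.
\end{equation}

The numbers $K_0,\dots,K_n$ do not depend on $M$, $\nu$, $m$ or $k$. We fix $M$ larger than all of them and large enough for $F_0$, and we put $F_{k+1}=H_n$. Then (a) holds. So does (b), because Step 2 changes nothing at $t=0,1$. On $U_{k+1}$ we have $|D\pi|\le\nu$, so \eqref{eq:insert}, \eqref{eq:target} and \eqref{eq:step} give
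\[
[DF_{k+1}-\Xi_{k+1}]\le C(\nu+\theta^m)\qquad\text{on }U_{k+1}.
\]
Choosing $\nu$ small, and then $m$ large enough for this estimate and for Corollary \ref{cor:collapse}, gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For large $k$ we have $R_k=\sigma$ everywhere, so $|f_k-f|\le\sigma$. By (a), the velocity $\partial_tF_k\circ F_k^{-1}$ is $mM^2$-Lipschitz. By (b), the straight segment from $F_k^1$ to $f_k$ consists of diffeomorphisms and has $1$-Lipschitz velocity. After reparameterising time, $f_k$ is the time-one map of an $(mM^2+1)$-Lipschitz field that vanishes outside $(1+\sigma)\D$. Let $\sigma\to0$ and take a weak limit, as in the proof of Proposition \ref{pro:limit}. The limiting field vanishes outside $\D$ and has time-one map $f$. Hence $d_\infty(f)\le mM^2+1$.
\end{proof}

\section{A superlinear example}\label{sec:example}

In this section we show that $d_\infty(f)$ is not comparable to $\sup|\ell_f|$. The example turns many concentric circles in alternating directions. Let $N=2^n$ and $x_j=\frac14+\frac{j}{2(N+1)}$ for $1\le j\le N$. Take a smooth $\varphi$ supported in $[\frac14,\frac34]$, with $|\varphi|\le1$, $|\varphi'|\le CN$ and $\varphi(x_j)=(-1)^j$, and put
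\[
f^{(n)}(z)=z\exp\big(2\pi in\varphi(|z|)\big).
\]
All constants in this section are absolute. We begin with an estimate on the angular velocities of chords.

\begin{lemma}[Angular velocities]\label{lem:schur}
Let $u:\C\to\C$ be $1$-Lipschitz, and let $p_1,\dots,p_N$ be distinct points whose mutual distances lie in at most $S$ intervals $[2^a,2^{a+1})$, where $S\ge2$. Put
\[
A_{jk}=\im\frac{u(p_j)-u(p_k)}{p_j-p_k},\qquad g_j=\sum_{k\ne j}\frac{A_{jk}}{j-k}.
\]
Then $\sum_jg_j^2\le CN\log N\log S$.
\end{lemma}
\begin{proof}
The Schur norm $\|K\|$ of a matrix is the infimum of $\sup|\xi_j|\sup|\zeta_k|$ over representations $K_{jk}=\langle\xi_j,\zeta_k\rangle$ in Hilbert space. It is submultiplicative for entrywise products. For a matrix made of blocks with disjoint rows and disjoint columns, it is the largest norm of a block. We claim that, for fixed $l$, the matrix
\[
K_{jk}=(A_{jl}-A_{kl})A_{jk}\qquad(j,k\ne l),
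\]
with zero diagonal, has $\|K\|\le C\log S$.

Normalise by $p_l=0$ and $u(0)=0$, and put $\psi(x)=u(x)/x$. It suffices to bound the kernel
\[
\im(\psi(x)-\psi(y))\,\frac{u(x)-u(y)}{x-y}
\]
on the points $p_j$. Group these into the annuli $2^a\le|x|<2^{a+1}$.

First consider $x$ and $y$ in the same or adjacent annuli, rescaled to unit size, so that $\psi$ is Lipschitz. Take a Whitney decomposition of $\{x\ne y\}$ into products of well separated dyadic squares of side $2^{-i}$. On one product, the two differences in the numerator have Schur norms $O(2^{-i})$, and a geometric series gives $O(2^i)$ for $1/(x-y)$. For each $i$ the products form boundedly many families of disjoint blocks. Summing over $i$ gives $O(1)$.

If the annulus of $x$ lies $i\ge2$ steps outside that of $y$, write
\[
\frac{u(x)-u(y)}{x-y}=\psi(x)+(\psi(x)-\psi(y))\frac{y}{x-y}.
\]
The second term contributes $O(2^{-i})$, again by a geometric series. The first contributes bounded functions of one variable, multiplied by the indicator of a triangular array of at most $S\times S$ blocks. Repeated bisection shows that this indicator has Schur norm $O(\log S)$, as in \cite{KP}. The opposite ordering is the same, and the claim follows.

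Now expand the square. The terms with $|j-k|=|j-l|$ contribute $O(N)$, so
\[
\sum_jg_j^2=O(N)+2\sum_l\sum_{j\ne l}\ \sum_{0<|k-j|<|l-j|}\frac{A_{jl}A_{jk}}{(j-l)(j-k)}.
\]
For fixed $l$, divide the indices $j$ into $O(\log N)$ intervals $J=\{2^a\le\pm(j-l)<2^{a+1}\}$. The terms with $j\in J$ and $k\notin J$ contribute $O(1)$, because at most $2d$ such pairs have $|j-k|=d$. Symmetrising the remaining terms in $j$ and $k$, in the manner of \cite{Mel}, gives
\[
\frac12\sum_{j\ne k\in J}\frac{K_{jk}}{(j-l)(j-k)}+O(1).
\]
By Hilbert's inequality for vector-valued sequences, this is $O(1+\|K\|)$. Summing over $J$ and $l$ gives the result.
\end{proof}

\begin{theorem}[Superlinear growth]
For large $n$ the smooth maps $f^{(n)}\in\mathcal G$ satisfy
\[
\sup|\ell_{f^{(n)}}|\le Cn,\qquad d_\infty(f^{(n)})\ge\frac{n^{3/2}}{C\sqrt{\log n}} .
\]
\end{theorem}
\begin{proof}
Write $f=f^{(n)}$ and $\alpha(z)=2\pi n\varphi(|z|)$. Clearly $L(f)\le CnN$. For $|x|>|y|$ we have, with principal logarithms,
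\[
\ell_f(x,y)=i\alpha(x)+\log\Big(1-\frac yx\,e^{i(\alpha(y)-\alpha(x))}\Big)-\log\Big(1-\frac yx\Big).
\]
Hence $W(f)\le2\pi n+\pi$, and $\ell_f(x_j,x_k)=2\pi in(-1)^{\max(j,k)}$.

Let $d=d_\infty(f)$, and assume $d\le n^2$, as otherwise there is nothing to prove. Along a minimising flow the distances between the images of the $x_j$ stay in $[e^{-d}/(4N),2]$. So Lemma \ref{lem:schur} applies at almost every time to the velocity divided by $d$, with $S\le Cn^2$. Multiply the imaginary part of \eqref{eq:chord} at $(x_j,x_k)$ by $(-1)^j/(j-k)$ and sum. The Cauchy-Schwarz inequality gives
\[
2\pi n\sum_{j\ne k}\frac{(-1)^{j+\max(j,k)}}{j-k}\le C\,d\,N\sqrt{n\log n}.
\]
The terms with $j>k$ sum to $N\log N+O(N)$. Those with $j<k$ alternate and sum to $O(N)$. Therefore $n^2\le Cd\sqrt{n\log n}$, as required.
\end{proof}

\section{Summary and outlook}\label{sec:outlook}

We have identified the maps of the disc that lie at finite $W^{1,\infty}$ distance from the identity. They are the bi-Lipschitz maps with bounded winding, and the distance is controlled by the stretching and turning of chords alone. For exactly these maps, the $W^{1,r}$ control problems for finitely many points have bounded cost, and their minimisers then accumulate on minimising $W^{1,\infty}$ geodesics.

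Our proof uses compactness and gives no explicit function $\mathcal C$ in \eqref{eq:intro}. Section \ref{sec:example} shows that $\mathcal C(n)$ is at least of order $n^{3/2}/\sqrt{\log n}$, and we do not know whether a polynomial suffices. We have also treated only the boundary value problem, and it remains to find the evolution equation selected by the limit $r\to\infty$ in the plane.

Finally, the argument does not cover three dimensions. Lemma \ref{lem:chord} depends on the fact that a line separates the plane, whereas a map of space can fix a line and twist about it at every scale. Describing the Lipschitz flows of the ball would require a new treatment of such twisting.

\begin{thebibliography}{AIPS15}

\bibitem[ACP10]{ACP} G.~Alberti, M.~Cs\"ornyei and D.~Preiss. Differentiability of Lipschitz functions, structure of null sets, and other problems. In \emph{Proceedings of the ICM, Hyderabad}, Vol.~III, 2010.

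\bibitem[AIPS15]{AIPS} K.~Astala, T.~Iwaniec, I.~Prause and E.~Saksman. Bilipschitz and quasiconformal rotation, stretching and multifractal spectra. \emph{Publ. Math. IH\'ES}, 121, 2015.

\bibitem[BEL18]{BEL} P.~Bartlett, S.~Evans and P.~Long. Representing smooth functions as compositions of near-identity functions with implications for deep network optimization. arXiv:1804.05012.

\bibitem[Bir74]{Bir} J.~Birman. \emph{Braids, Links, and Mapping Class Groups}. Princeton University Press, 1974.

\bibitem[BLM22]{BLM} M.~Bauer, Y.~Lu and C.~Maor. A geometric view on the generalized Proudman-Johnson and $r$-Hunter-Saxton equations. \emph{J. Nonlinear Sci.}, 32, 2022. Corrected version, arXiv:2101.03601.

\bibitem[BV17]{BV} M.~Bruveris and F.-X.~Vialard. On completeness of groups of diffeomorphisms. \emph{J. Eur. Math. Soc.}, 19, 2017.

\bibitem[CDP20]{CDP} C.~J.~Cotter, J.~Deasy and T.~Pryer. The $r$-Hunter-Saxton equation, smooth and singular solutions and their approximation. \emph{Nonlinearity}, 33, 2020. arXiv:1911.09619.

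\bibitem[DE86]{DE} A.~Douady and C.~J.~Earle. Conformally natural extension of homeomorphisms of the circle. \emph{Acta Math.}, 157, 1986.

\bibitem[DGM98]{DGM} P.~Dupuis, U.~Grenander and M.~I.~Miller. Variational problems on flows of diffeomorphisms for image matching. \emph{Quart. Appl. Math.}, 56, 1998.

\bibitem[DRS24]{DRS} G.~C.~David, M.~Romney and R.~Schul. Factorization and piecewise affine approximation of bi-Lipschitz mappings on large sets. arXiv:2409.05825.

\bibitem[EK71]{EK} R.~D.~Edwards and R.~C.~Kirby. Deformations of spaces of imbeddings. \emph{Ann. of Math.}, 93:63--88, 1971.

\bibitem[EM88]{EM} C.~J.~Earle and C.~T.~McMullen. Quasiconformal isotopies. In \emph{Holomorphic Functions and Moduli I}, MSRI Publ. 10, 143--154. Springer, 1988.

\bibitem[FH88]{FH} M.~H.~Freedman and Z.-X.~He. Factoring the logarithmic spiral. \emph{Invent. Math.}, 92, 1988.

\bibitem[FM12]{FM} A.~Fletcher and V.~Markovic. Decomposing diffeomorphisms of the sphere. \emph{Bull. Lond. Math. Soc.}, 44, 2012.

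\bibitem[FV21]{FV} A.~Fletcher and V.~Vellis. Decomposing multitwists. arXiv:2106.00054.

\bibitem[HS91]{HS} J.~K.~Hunter and R.~Saxton. Dynamics of director fields. \emph{SIAM J. Appl. Math.}, 51, 1991.

\bibitem[KP70]{KP} S.~Kwapie\'n and A.~Pe{\l}czy\'nski. The main triangle projection in matrix spaces and its applications. \emph{Studia Math.}, 34, 1970.

\bibitem[Mel95]{Mel} M.~S.~Melnikov. Analytic capacity: discrete approach and curvature of measure. \emph{Sb. Math.}, 186, 1995.

\bibitem[Mun60]{Mun} J.~Munkres. Obstructions to the smoothing of piecewise-differentiable homeomorphisms. \emph{Ann. of Math.}, 72, 1960.

\bibitem[QP26]{CA} Quasisymmetric parametrizations and ambient extensions for chord-arc hypersurfaces with small constant. Preprint, arXiv:2612.41019.

\bibitem[Sma59]{Sma} S.~Smale. Diffeomorphisms of the 2-sphere. \emph{Proc. Amer. Math. Soc.}, 10, 1959.

\bibitem[TV81]{TV} P.~Tukia and J.~V\"ais\"al\"a. Lipschitz approximation and quasiconformal extension. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.}, 6, 1981.

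\end{thebibliography}
\end{document}
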